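\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Sn}{S^{[n]}}
\newcommand{\En}{\mathcal{E}^{[n]}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Stability of tautological bundles]{An Elementary Proof of the
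Stability of Tautological Bundles on Hilbert Schemes of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The aim of this note is to derive Stapleton's stability theorem for
tautological bundles directly from the definition of slope stability.

Let $S$ be a smooth projective surface and $\Sn$ its Hilbert scheme of $n$
points. A vector bundle $\Ec$ of rank $r$ on $S$ gives rise to a
\textit{tautological bundle} $\En$ of rank $nr$ on $\Sn$, with fiber
$H^0(\Ec|_\xi)$ over a subscheme $\xi$. An ample divisor $H$ on $S$ gives rise
to a big and nef \textit{Chow divisor} $H_n$ on $\Sn$, pulled back from the
symmetric power. Schlickewei~\cite{Schl} and Wandel~\cite{Wandel1,Wandel2}
obtained the first stability results for $\En$, in the cases $n=2$ and $n=3$.
The general statement is the following \cite[Theorem 1.4]{Stapleton}.

\begin{theoremalpha}[Stapleton]\label{A}
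Let $H$ be an ample divisor on $S$, and let $\Ec$ be an $H$-stable vector
bundle not isomorphic to $\Oc_S$. Then $\En$ is $H_n$-stable for every
$n\ge 1$.
\end{theoremalpha}

\noindent In particular this applies to every nontrivial line bundle.

Stapleton's proof, which adapts a method of Mistretta~\cite{Mistretta} for
curves, transfers the problem to equivariant subsheaves of
$\bigoplus q_i^*\Ec$, where $q_i\colon S^n\to S$ are the projections. Its main
input is that each $q_i^*\Ec$ is stable on $S^n$. This is deduced from the
Mehta--Ramanathan restriction theorem by way of stability with respect to curve
classes. Krug, Reede and Zhang~\cite[\S2]{KRZ} prove a more general theorem
along the same lines. They use a lemma of O'Grady on the stability of exterior
tensor products, the structure of polystable sheaves, and the Krull--Schmidt
theorem.

The proof given here needs no restriction theorem, no stability statement on
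$S^n$, and no Harder--Narasimhan or Jordan--H\"older filtration. We fix $n-1$
general points and let the remaining point move. A destabilizing subsheaf of
$\En$ then becomes a subsheaf $\Gc$ of $\Ec\oplus\Oc_S^{\oplus(n-1)r}$ on the
surface itself. Applying the stability of $\Ec$ to two subsheaves, the
intersection $\Gc\cap\Ec$ and the image of $\Gc$ in $\Ec$, forces
$\Ec\cong\Oc_S$.

The closest earlier argument is Krug's, for symmetric powers of a
curve~\cite[\S2]{Krug}. The idea of fixing $n-1$ points, and the rank and
degree bounds coming from the intersection, are his. He uses them when the
slope of $\Ec$ is at least $n-1$, and treats slopes at most $-1$ by a separate
induction on $n$. For subsheaves of rank one on Hilbert schemes of regular
surfaces, Wandel~\cite[\S2]{Wandel2} already plays a map to $\Ec$ against a map
to $\Oc_S$. What we add is the bound coming from the image, and the observation
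that on a surface the two bounds together settle all ranks and all slopes at
once, including slope zero.

Section~\ref{Sec1} contains the whole proof of Theorem~\ref{A}. In
Section~\ref{Sec2} we recall a short way to pass from $H_n$ to nearby ample
classes. The results of \cite{Stapleton} on logarithmic vector fields and on
restrictions to curves are independent of Theorem~\ref{A}, and we do not
discuss them.

We work over an algebraically closed field of any characteristic. For a divisor
class $L$ on a smooth projective variety of dimension $d$, the \textit{slope}
of a nonzero torsion-free sheaf $\Fc$ is
\[
\mu_L(\Fc):=\frac{c_1(\Fc)\cdot L^{d-1}}{\rank\Fc}.
\]
A vector bundle $\Vc$ is \textit{$L$-stable} if $\mu_L(\Fc)<\mu_L(\Vc)$
whenever $\Fc\subset\Vc$ and $0<\rank\Fc<\rank\Vc$. It is
\textit{$L$-semistable} if the same holds with $\le$. For a sheaf $\Fc$ on $S$
we write $\deg\Fc:=c_1(\Fc)\cdot H$.

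\section{Stability for the Chow Divisor}\label{Sec1}

This section proves Theorem~\ref{A}. We first fix notation and then prove two
lemmas, one on the class $H_n^{2n-1}$ and one on subsheaves of a trivial
bundle.

The Hilbert scheme $\Sn$ is a smooth projective variety of dimension
$2n$~\cite{Fogarty1}. By definition $\En=p_{2*}p_1^*\Ec$, where $p_1$ and $p_2$
are the projections from the universal subscheme to $S$ and $\Sn$. The divisor
$\sum q_i^*H$ descends to $\Sym^n(S)$ \cite[Lemma 6.1]{Fogarty2}, and $H_n$ is
its pullback under the Hilbert--Chow morphism. So a curve $C\in|H|$ defines an
effective divisor in the class $H_n$, whose support is the set of subschemes
meeting $C$. Scaling $H$ changes neither the hypothesis nor the conclusion of
Theorem~\ref{A}, and in this section we take $H$ to be very ample.

Let $S^n_\circ\subset S^n$ be the open set of tuples of distinct points, and
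let $\sigma\colon S^n_\circ\to\Sn$ be the \'etale map which forgets the order.
Over $S^n_\circ$ the universal subscheme becomes the disjoint union of the
graphs of the $q_i$, so $\sigma^*\En=\bigoplus q_i^*\Ec$ on $S^n_\circ$. For a
tuple $\eta=(x_2,\dots,x_n)$ of distinct points, define
\[
\iota_\eta\colon S\smallsetminus\{x_2,\dots,x_n\}\to\Sn,
\qquad x\mapsto\sigma(x,x_2,\dots,x_n).
\]
On the domain of this map we have
\begin{equation}\label{split}
\iota_\eta^*\En=\Ec\oplus\Tc,
\end{equation}
where $\Tc$ is the trivial bundle on $S$ with fiber
$\Ec|_{x_2}\oplus\dots\oplus\Ec|_{x_n}$. If a curve $C\subset S$ avoids $\eta$,
then $\iota_\eta$ embeds it in $\Sn$. We call the image $C_\eta$.

Slopes with respect to $H_n$ can be computed on any one of these curves
(compare \cite[Lemma 1.4]{Krug} and \cite[Lemma 1.2]{Stapleton}).

\begin{lemma}\label{curve}
There is an integer $c>0$ such that $H_n^{2n-1}$ is numerically equivalent to
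$c\,C_\eta$ for every smooth $C\in|H|$ and every $\eta$ avoiding $C$.
\end{lemma}

\begin{proof}
The pairs $(C,\eta)$ form an open subset of the irreducible variety
$|H|\times S^{n-1}$, so all the curves $C_\eta$ are numerically equivalent. It
suffices to write $H_n^{2n-1}$ as a positive combination of them.

Choose distinct smooth irreducible curves $C_1,\dots,C_{2n-1}\in|H|$, no three
of which have a common point. A subscheme of length $n$ meets all of them
exactly when it consists of one point on some $C_k$, together with one
intersection point from each pair in a partition of the other $2n-2$ curves
into pairs. The latter $n-1$ points are distinct, lie off $C_k$, and can be
chosen in a finite, nonzero number of ways. Hence the $2n-1$ divisors in $\Sn$
defined by the $C_k$ meet in a nonempty finite union of curves $(C_k)_\eta$.
This intersection is proper, so each of these curves occurs in $H_n^{2n-1}$
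with positive multiplicity.
\end{proof}

The second lemma is standard.

\begin{lemma}\label{trivial}
If $\Kc$ is a subsheaf of a trivial bundle on a smooth projective variety, then
$-c_1(\Kc)$ is effective or zero. On $S$ we therefore have $\deg\Kc\le0$, and
equality implies that $\Kc$ is trivial outside a finite set.
\end{lemma}

\begin{proof}
Let $k=\rank\Kc$. Projection to $k$ suitable coordinates gives a map
$\Kc\to\Oc^{\oplus k}$ which is an isomorphism at the generic point. It is
injective because $\Kc$ is torsion-free, and its cokernel $\Qc$ is torsion. So
$-c_1(\Kc)=c_1(\Qc)$ is the sum of the prime divisors in the support of $\Qc$,
with positive multiplicities. On $S$ this sum has degree zero only if $\Qc$ has
finite support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\Ec$ be $H$-stable of rank $r$ and slope $\mu$. Suppose that
$\Fc\subset\En$ has rank $s$ with $0<s<nr$, and that
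$\mu_{H_n}(\Fc)\ge\mu_{H_n}(\En)$. We will show that $\Ec\cong\Oc_S$. Put
$t:=s/n$, so that $0<t<r$. Saturating $\Fc$ does not lower its slope, so we may
assume that $\Fc$ is a subbundle outside a closed set $\Sigma$ of codimension
at least $2$.

\smallskip
\noindent\textit{Ranks.}
Let $P:=\sigma^{-1}(\Sn\smallsetminus\Sigma)$. At a point $(x_1,\dots,x_n)$ of
$P$, the fiber of $\sigma^*\Fc$ is an $s$-dimensional subspace
$W\subset\bigoplus\Ec|_{x_i}$. Let $A_i$ be the intersection of $W$ with
$\Ec|_{x_i}$, and let $B_i$ be the projection of $W$ to $\Ec|_{x_i}$. Then
\[
A_1\oplus\dots\oplus A_n\ \subset\ W\ \subset\ B_1\oplus\dots\oplus B_n.
\]
As $P$ is irreducible, the dimensions of $A_i$ and $B_i$ are constant on a
dense open set $P'\subset P$. These generic values $a$ and $b$ do not depend on
$i$, because reordering the points only permutes the $A_i$ and the $B_i$. Thus
$a\le t\le b$. If $t=b$, then $W=\bigoplus B_i$ and so $A_i=B_i$. Therefore
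\begin{equation}\label{ranks}
\text{either}\quad a=t\quad\text{or}\quad a<t<b.
\end{equation}

\smallskip
\noindent\textit{Degrees.}
The diagonals of $S^n$ have codimension $2$, so
$\dim(S^n\smallsetminus P)\le\dim S^{n-1}$. Hence for general $\eta\in S^{n-1}$
the surface $S\times\{\eta\}$ meets $P'$, and the open set
$V:=\{x\in S\mid(x,\eta)\in P\}$ has finite complement. Fix such an $\eta$.
By \eqref{split}, $\iota_\eta^*\Fc$ is a subbundle of $\Ec\oplus\Tc$ over $V$.
Let $\Gc\subset\Ec\oplus\Tc$ be the sheaf on $S$ of sections which lie in this
subbundle over $V$. Since $S\times\{\eta\}$ meets $P'$, the subsheaves
\[
\Ac:=\Gc\cap\Ec\qquad\text{and}\qquad\Bc:=\mathrm{im}(\Gc\to\Ec)
\]
of $\Ec$ have ranks $a$ and $b$.

Choose a smooth curve $C\in|H|$ contained in $V$. On $C_\eta$ the bundles $\Fc$
and $\En$ have degrees $\deg\Gc$ and $r\mu$. By Lemma~\ref{curve}, our
assumption on $\Fc$ reads $(\deg\Gc)/s\ge\mu/n$, that is, $\deg\Gc\ge t\mu$.
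Both $\Gc/\Ac$ and $\ker(\Gc\to\Bc)$ embed in $\Tc$, so they have degree at
most $0$ by Lemma~\ref{trivial}. Together with the stability of $\Ec$ this
gives
\begin{align}
t\mu\ \le\ \deg\Gc\ &\le\ \deg\Ac\ \le\ a\mu,\label{ineqA}\\
t\mu\ \le\ \deg\Gc\ &\le\ \deg\Bc\ \le\ b\mu.\label{ineqB}
\end{align}
As $a\le t<r$, the last inequality in \eqref{ineqA} is strict unless $\Ac=0$.

\smallskip
\noindent\textit{Conclusion.}
If $a=t$, then $\Ac\ne0$ and \eqref{ineqA} gives $t\mu<t\mu$. So $a<t<b$ by
\eqref{ranks}. Now \eqref{ineqA} gives $\mu\le0$ and \eqref{ineqB} gives
$\mu\ge0$. Thus $\mu=0$, every term of \eqref{ineqA} vanishes, and $\Ac=0$.

It follows that $\Gc$ embeds in $\Tc$ and has degree $0$. By
Lemma~\ref{trivial} it is trivial outside a finite set. The map $\Gc\to\Ec$ is
nonzero because $b>0$, so $\Ec$ has a nonzero section outside a finite set.
Since $\Ec$ is locally free and $S$ is a smooth surface, this section extends
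to $S$. It generates a subsheaf $\Oc_S\subset\Ec$ of slope $0=\mu$, so
stability forces $r=1$. The divisor of the section then has degree $0$, hence
is empty. Therefore $\Ec\cong\Oc_S$.
\end{proof}

\begin{remark}[On semistability]
The same inequalities show that $\En$ is $H_n$-semistable whenever $\Ec$ is
$H$-semistable. Indeed, a subsheaf of strictly larger slope would give
$t\mu<a\mu$ and $t\mu<b\mu$, which is impossible for $a\le t\le b$. In
particular $\Oc_S^{[n]}$ is $H_n$-semistable of slope $0$. For $n\ge2$ it is
not stable, since it contains $\Oc_{\Sn}$.
\end{remark}

\section{Passage to Ample Polarizations}\label{Sec2}

Stapleton also deduces from Theorem~\ref{A} that $\En$ is stable for an open
set of ample classes adjacent to $H_n$, using a Lefschetz property of $H_n$.
For completeness this section gives a direct proof. The argument is not new: it
is the openness of stability at a nef class, as in Greb, Kebekus, Peternell and
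Taji \cite[Proposition 4.17]{GKPT}; see also \cite[Theorem 3.4]{GKP}.

\begin{proposition}\label{open}
Let $L$ be an integral nef divisor on a smooth projective variety $X$ of
dimension $d$, and let $\Vc$ be an $L$-stable vector bundle. Then $\Vc$ is
$(L+D)$-stable for every nef class $D\in N^1(X)_{\mathbb R}$ sufficiently close
to $0$.
\end{proposition}

\begin{proof}
Let $R=\rank\Vc$. Choose a divisor $M$ such that $\Vc^\vee(M)$ is globally
generated, so that $\Vc(-M)$ embeds in a trivial bundle. Let $\Fc\subset\Vc$
have rank $s$ with $0<s<R$. The number $\mu_L(\Vc)-\mu_L(\Fc)$ is positive and
lies in $\frac1{Rs}\mathbb Z$, so it is at least $1/R^2$. By
Lemma~\ref{trivial}, $sM-c_1(\Fc)$ is effective or zero. The class
$\gamma:=(L+D)^{d-1}-L^{d-1}$ is a sum of products of nef classes, so it is
nonnegative on effective divisors. Hence
\[
\mu_{L+D}(\Vc)-\mu_{L+D}(\Fc)\ \ge\
\frac1{R^2}+\Bigl(\frac{c_1(\Vc)}{R}-M\Bigr)\cdot\gamma .
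\]
The right side does not depend on $\Fc$, and it tends to $1/R^2$ as $D\to0$.
\end{proof}

\begin{corollary}
In the situation of Theorem~\ref{A}, the bundle $\En$ is stable with respect to
the ample class $H_n+D$ for every ample $D\in N^1(\Sn)_{\mathbb R}$
sufficiently close to $0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{A}, Proposition~\ref{open} applies to $\Vc=\En$ and $L=H_n$.
\end{proof}

\end{document}
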